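\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathbf W}
\newcommand{\LL}{\mathbf L}
\newcommand{\NN}{\mathbf N}
\newcommand{\uu}{\mathbf u}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}

\title[Quantizations of the Jacobson-Witt algebra]
{Quantizable Lie bialgebra structures and rigidity of the Jacobson-Witt algebra in the modular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

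\begin{abstract}
We solve the quantization problem for the Jacobson-Witt algebra
$\W(n;\underline1)$ in characteristic $p\ge5$, provided $np>10$.
Every Lie bialgebra structure on it is triangular, and every formal
bialgebra deformation of its restricted enveloping algebra is a
Drinfel'd twisting. A Lie bialgebra structure is quantizable if and only if
its $r$-matrix satisfies a $p$-th power companion of the classical
Yang-Baxter equation. The same equation characterizes the classical limits
of twists for every finite-dimensional restricted Lie algebra in odd
characteristic. We also decide when two twistings are isomorphic. The
$2^n-1$ families of Hu and Wang (J. Algebra 312 (2007), 902--929) yield at most
$n$ noncocommutative Hopf algebras of dimension $p^{np^n}$; we obtain
families whose number of moduli is of order $n^2p^{2n}$.
\end{abstract}

\maketitle

\section{Introduction and Definitions}

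Michaelis \cite{M} found Lie bialgebra structures on the Witt and Virasoro
algebras in characteristic $0$. Ng and Taft \cite{NT} took up their
classification, and Song and Su \cite{SS} proved that all Lie bialgebra
structures on an algebra of generalized Witt type are triangular. By a
theorem of Drinfel'd \cite{D1}, every triangular structure in characteristic
$0$ can be quantized by a twist.

In characteristic $p$ one wants to deform the restricted enveloping algebra,
and Drinfel'd's theorem is not available. Following Grunspan \cite{Gr}, Hu and
Wang \cite{HW1} reduced Jordanian twists modulo $p$ and obtained $2^n-1$
families of quantizations for the Jacobson-Witt algebra
$\W=\W(n;\underline1)$. Their method was carried over to the types $S$, $H$
and $K$ in \cite{HW2,THW,TH}. In another direction, Skryabin \cite{Sk} and
Gelaki \cite[Example 6.15]{Ge} attached triangular Hopf algebras to
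restricted Frobenius Lie algebras. Gelaki also showed that the twists of a
finite group scheme are parametrized by its subgroup schemes with a
nondegenerate twist. To our knowledge three questions have remained open.
What are the Lie bialgebra structures on $\W$? Which of them can be
quantized? Are there quantizations that do not come from twists?

In this paper we answer all three for $p\ge5$ and $np>10$. We first show, for
any finite-dimensional restricted Lie algebra $\g$ in odd characteristic,
that $r\in\Lambda^2\g$ is the classical limit of a twist of $\uu(\g)$ if and
only if it is a \emph{restricted $r$-matrix} (Definition 1.1 and
Theorem 2.3). Next we prove that all Lie bialgebra structures on $\W$ are
triangular (Theorem 3.4). We then prove that \emph{every} formal deformation
of the bialgebra $\uu(\W)$ is a twisting, even if the product is allowed to
vary. Hence a Lie bialgebra structure on $\W$ is quantizable exactly when its
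$r$-matrix is restricted. This is always so for $n=1$, but not for $n\ge2$
(Theorem 4.4). Finally, we solve the isomorphism problem for the twistings of
$\uu(\W)$ and exhibit large continuous families of them (Proposition 4.5 and
Theorem 4.6).

Several ingredients are borrowed. Twists are built from equivariant products
as in \cite{D1,Mo}. The algebra used for this is a centrally extended form of
the family of Premet and Skryabin \cite{PS}. The use of $p$-th powers in a
quantized algebra comes from Bezrukavnikov and Kaledin \cite{BK}. Equation (2)
below is an instance of the restricted Rota-Baxter identities of
\cite{BM,LO}, and the corresponding restricted quasi-Frobenius algebras occur
in \cite{BEM}. Our rigidity proof follows the scheme of \cite{D2} and rests on
Viviani's computation of $H^2(\W,\W)$ \cite{V}.

For $p\ge5$ the condition $np>10$ excludes only $(n,p)=(1,5),(1,7),(2,5)$.
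It cannot be dropped from Theorem 3.4 (see Remark 3.5). We do not know
whether the rigidity statement holds for these three pairs.

\subsection{Restricted $r$-matrices}
Throughout, $\K$ is an algebraically closed field of characteristic $p>2$,
and $\g$ is a finite-dimensional restricted Lie algebra over $\K$. Its
restricted enveloping algebra $\uu(\g)$ has coproduct $\Delta_0$ and counit
$\varepsilon_0$, and its space of primitive elements is $\g$. We regard
$\Lambda^s\g$ as the space of skew tensors. For $r\in\Lambda^2\g$,
$a\in\g^*$ and $x,y\in\g$, put
$$r(a)=(a\ot\Id)(r),\qquad (x\cdot a)(y)=-a([x,y]),\qquad
\delta_r(x)=[r,\Delta_0(x)].$$
The classical Yang-Baxter equation for $r$ is
\begin{equation}
[r(a),r(b)]=r\bigl(r(a)\cdot b-r(b)\cdot a\bigr),\qquad a,b\in\g^*.\tag{1}
\end{equation}
If it holds, $\delta_r$ is called a \emph{triangular} Lie bialgebra structure.

\begin{defi}
A solution $r\in\Lambda^2\g$ of (1) is a \emph{restricted $r$-matrix} if
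\begin{equation}
r(a)^{[p]}=r\bigl(r(a)^{p-1}\cdot a\bigr),\qquad a\in\g^*.\tag{2}
\end{equation}
\end{defi}

The semidirect product $\g\ltimes\g^*$ is restricted, with
$(x,a)^{[p]}=(x^{[p]},x^{p-1}\cdot a)$. So (1) and (2) say that the graph
$\Gamma_r=\{(r(a),a)\mid a\in\g^*\}$ is a restricted subalgebra.

There is a second reformulation. The space $\h=r(\g^*)$ carries a
nondegenerate alternating form $\omega$, given by $\omega(y,r(a))=a(y)$.
Pairing both sides of (1) with $y\in\h$ by $\omega$, we see that (1) holds if
and only if $\h$ is a subalgebra and $\omega$ is a $2$-cocycle. Likewise, given (1),
equation (2) holds if and only if $\h$ is closed under the $p$-map and
\begin{equation}
\omega(x^{[p]},y)=\omega\bigl(x,(\ad x)^{p-1}y\bigr),\qquad x,y\in\h.\tag{3}
\end{equation}

\subsection{The Jacobson-Witt algebra}
Let $\W=\operatorname{Der}\K[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$. It is a
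simple restricted Lie algebra of dimension $np^n$ \cite{SF}. Put
$$D_i=\partial/\partial x_i,\qquad h_i=x_iD_i,\qquad E_i=x_i^2D_i,\qquad
\ttt=\textstyle\bigoplus_i\K h_i.$$
The algebra $\W$ is $\mathbb Z^n$-graded by
$\deg x^\alpha D_i=\alpha-\epsilon_i$. We view a degree as a linear form on
$\ttt$ by $\epsilon_i(h_j)=\delta_{ij}$. For $\alpha\ge0$ the component of
degree $\alpha$ is $x^\alpha\ttt$, and $g\mapsto x^\alpha g$ is injective if
all $\alpha_i\le p-2$. For $g,g'\in\ttt$ and $i\ne j$ one has
\begin{gather}
[x^\alpha g,x^\beta g']=x^{\alpha+\beta}\bigl(\beta(g)g'-\alpha(g')g\bigr),\tag{4}\\
[x_i^sg,x_i^mD_j]=\bigl(m\epsilon_i(g)-\epsilon_j(g)\bigr)x_i^{s+m}D_j.\tag{5}
\end{gather}

Let $\W_d$ be the part of total degree $d$. Put
$\LL=\bigoplus_{d\ge0}\W_d$ and $\NN=\bigoplus_{d\ge1}\W_d$. One has
$[\W_1,\W_d]=\W_{d+1}$ unless $n=d=1$ \cite[Section 3]{V}, and the $E_i$
generate $\W_1$ as a $\W_0$-module. Thus $\LL$ is generated by $\W_0$ and the
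$E_i$, together with $x_1^3D_1$ when $n=1$.

For $x,y,z\in\g$ put
$$\Sq(x)(y,z)=\sum_{i=1}^{p-1}\frac{[(\ad x)^iy,(\ad x)^{p-i}z]}{i!\,(p-i)!}.$$
The following result is due to Viviani \cite[Theorem 1.1]{V}.

\begin{prop}
If $p\ge5$, the classes of $\Sq(D_1),\dots,\Sq(D_n)$ form a basis of
$H^2(\W,\W)$.
\end{prop}

\subsection{Quantizations and Drinfel'd twists}
\begin{defi}
A \emph{quantization} of $\uu(\g)$ is a $\K[[t]]$-bialgebra $H$, free as a
module, with an identification of bialgebras $H/tH=\uu(\g)$. Its
\emph{classical limit} is the map $\delta$ on $\g$ given by
$\delta(x)=t^{-1}(\Delta-\Delta^{\rm op})(\hat x)\bmod t$, where $\hat x$
lifts $x$. A Lie bialgebra structure is \emph{quantizable} if it is the
classical limit of a quantization.
\end{defi}

Write $\uu=\uu(\g)$, and let $R$ be a commutative $\K$-algebra. A
\emph{twist} over $R$ is an invertible element $\F\in\uu\ot\uu\ot R$ such that
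\begin{equation}
\begin{gathered}
(\F\ot1)(\Delta_0\ot\Id)(\F)=(1\ot\F)(\Id\ot\Delta_0)(\F),\\
(\varepsilon_0\ot\Id)(\F)=(\Id\ot\varepsilon_0)(\F)=1.
\end{gathered}\tag{6}
\end{equation}
The \emph{twisting} $(\uu\ot R)^\F$ is the Hopf algebra with the same product
and with coproduct $\F\Delta_0(\cdot)\F^{-1}$. If $R=\K[[t]]$ and
$\F=1+t\F_1+\cdots$, we call $r=\F_1-(\F_1)_{21}$ the \emph{classical limit}
of $\F$. The twisting is then a quantization with classical limit $\delta_r$.

\subsection{A lemma on equivariant products}
The dual $\uu^*$ is a commutative local algebra with unit $\varepsilon_0$.
Restriction to $\g$ identifies its cotangent space with $\g^*$. The formulae
$$(y\cdot f)(v)=f(vy),\qquad(\lambda_xf)(v)=f(xv)\qquad(x,y\in\g,\ v\in\uu)$$
define derivations of $\uu^*$. The first is a restricted action of $\g$, and
its only invariants are the constants.

\begin{lemm}
The formula $(f*g)(v)=\langle f\ot g,\F\Delta_0(v)\rangle$ gives a bijection
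between the solutions $\F$ of $(6)$ and the associative $R$-bilinear products
on $\uu^*\ot R$ with unit $\varepsilon_0$ for which every map
$f\mapsto y\cdot f$ is a derivation.
\end{lemm}
\begin{proof}
If $\g$ acts by derivations of $*$, then
$(f*g)(v)=\sum\bigl((v_{(1)}\cdot f)*(v_{(2)}\cdot g)\bigr)(1)$. So $*$ is given
by the formula, with $\F$ defined by $\langle f\ot g,\F\rangle=(f*g)(1)$.
Conversely, the formula always defines a product for which $\g$ acts by
derivations. Associativity and the unit axiom translate into the two lines
of (6).
\end{proof}

\section{Quantization of restricted $r$-matrices}

\subsection{Construction of the twists}
Let $\K[t]_{(t)}$ be the ring of rational functions regular at $t=0$.

\begin{prop}
Every restricted $r$-matrix $r$ is the classical limit of a twist
$\F\equiv1\pmod t$ over $\K[t]_{(t)}$. If $\g$ is a $\mathbb Z$-graded
restricted Lie algebra and $r$ is homogeneous of nonzero degree, then $\F$
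can be taken to be a twist over $\K[t]$.
\end{prop}
\begin{proof}
Let $(\h,\omega)$ be as in 1.1, and let $e_1,\dots,e_d$ be a basis of $\h$.
Consider the $\K[t]$-algebra generated by symbols $X(x)$, linear in $x\in\h$,
with relations
$$[X(x),X(y)]=t\bigl(X([x,y])+\omega(x,y)\bigr).$$
Since $\omega$ is a cocycle, the PBW theorem applies to it. By (3), the
elements $X(e_i)^p-t^{p-1}X(e_i^{[p]})$ are central. Let $A$ be the quotient
by these $d$ elements. It is free over $\K[t]$ on the ordered monomials in
the $X(e_i)$ with exponents less than $p$, and $A/tA$ is a truncated
polynomial algebra.

The operators $x\cdot b=t^{-1}[X(x),b]$ define an action of $\h$ on $A$ by
derivations. It is restricted, because
$(t^{-1}\ad X(e_i))^p=t^{-1}\ad X(e_i^{[p]})$ for each $i$. Let
$\pi:A\to\K[t]$ be the coefficient of the monomial $1$, and define
$$\Theta:A\longrightarrow\uu(\h)^*[t],\qquad\Theta(b)(v)=\pi(v\cdot b).$$
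This map is $\h$-linear and sends $1$ to $\varepsilon_0$. Modulo $t$ it is an
algebra homomorphism, since $\pi$ is one. For $y\in\h$ and $a\in\g^*$,
\begin{equation}
\Theta\bigl(X(r(a))\bigr)(y)=\omega(y,r(a))=a(y).\tag{7}
\end{equation}
So $\Theta\bmod t$ is surjective on cotangent spaces, hence surjective. By
dimension it is bijective. Therefore $\Theta$ is an isomorphism over
$\K[t]_{(t)}$.

Transport the product of $A$ along $\Theta$. Lemma 1.4 gives a solution $\F$
of (6) for $\uu(\h)\subseteq\uu(\g)$. It is congruent to $1$ modulo $t$, hence
invertible. Let $r'$ be its classical limit. The form
$\langle f\ot g,r'\rangle$ is the value at $1$ of $t^{-1}(f*g-g*f)\bmod t$. It
is thus a point derivation in each variable, so $r'\in\Lambda^2\h$. By (7),
$$\langle a\ot b,r'\rangle=t^{-1}\pi\bigl([X(r(a)),X(r(b))]\bigr)
=\omega(r(a),r(b))=\langle a\ot b,r\rangle.$$
Hence $r'=r$.

If $r$ has degree $w\ne0$, take the $e_i$ homogeneous, and set $\deg t=-w$ and
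$\deg X(e_i)=\deg e_i-w$. Then $A$ is graded, and $\Theta$ and $\F$ have
degree $0$. In homogeneous bases $\det\Theta$ is a monomial in $t$ that does not
vanish at $0$, so it is a constant. Thus $\F$ is polynomial. The same argument
applies to the determinant of multiplication by $\F$, so $\F^{-1}$ is
polynomial too.
\end{proof}

\subsection{The $p$-th power obstruction}
\begin{prop}
The classical limit $r$ of any twist $\F\equiv1\pmod t$ over $\K[[t]]$ is a
restricted $r$-matrix.
\end{prop}
\begin{proof}
Let $*$ be the product of Lemma 1.4, and let
$\{f,g\}=t^{-1}(f*g-g*f)\bmod t$ be its Poisson bracket. As in the preceding
proof, $r\in\Lambda^2\g$. If $e_i,e^i$ are dual bases of $\g$ and $\g^*$, then
\begin{equation}
\xi_f:=\{f,\cdot\,\}=\sum_i(\lambda_{e_i}f)\,\lambda_{r(e^i)}.\tag{8}
\end{equation}

(I) Fix $f\in\uu^*$. For $y\in\g$ we have
$$y\cdot f^{*p}=\sum_{i=0}^{p-1}f^{*i}*(y\cdot f)*f^{*(p-1-i)}
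=(\ad_*f)^{p-1}(y\cdot f),$$
which is divisible by $t^{p-1}$. So the coefficients of $1,t,\dots,t^{p-2}$ in
$f^{*p}$ are invariant, hence constant. Let $\tilde f$ be the coefficient of
$t^{p-1}$. Comparing the coefficients of $t^{p-1}$ above, and those of $t^p$ in
$\ad_*(f^{*p})=(\ad_*f)^p$, we get
\begin{equation}
y\cdot\tilde f=\xi_f^{\,p-1}(y\cdot f),\qquad\xi_{\tilde f}=\xi_f^{\,p}.\tag{9}
\end{equation}

(II) Consider pairs $(\xi,\mu)$ with $\xi\in\operatorname{Der}\uu^*$ and
$\mu\in\operatorname{Hom}(\g,\uu^*)$. Such a pair defines a derivation of the
commutative algebra $\uu^*\ot S(\g)$, equal to $\xi$ on $\uu^*$ and to $\mu$
on $\g$. For these derivations,
$$[(\xi,\mu),(\xi',\mu')]=([\xi,\xi'],\,\xi\mu'-\xi'\mu),\qquad
(\xi,\mu)^p=(\xi^p,\,\xi^{p-1}\mu).$$
Put $\Psi_f=(\xi_f,\ y\mapsto y\cdot f)$. The Poisson bracket is
$\g$-invariant, so $[\Psi_f,\Psi_g]=\Psi_{\{f,g\}}$. By (9),
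$\Psi_f^p=\Psi_{\tilde f}$. Let $\mathcal G$ be the $\uu^*$-module spanned by
the $\Psi_f$. It is closed under brackets. It is also closed under $p$-th
powers, by Jacobson's formula for the $p$-th power of a sum and Hochschild's
formula $(g\Psi)^p=g^p\Psi^p+(g\Psi)^{p-1}(g)\Psi$.

(III) For $a\in\g^*$ and $y\in\g$, let $m_{a,y}\in\uu^*$ be the matrix
coefficient $v\mapsto a((\ad v)y)$ of the adjoint representation. Put
$\sigma(x,a)=(\lambda_x,\ y\mapsto m_{a,y})$. We have
$$[\lambda_x,\lambda_{x'}]=-\lambda_{[x,x']},\qquad
\lambda_x^p=\lambda_{x^{[p]}},\qquad\lambda_xm_{a,y}=-m_{x\cdot a,y}.$$
So $-\sigma$ is a homomorphism of restricted Lie algebras defined on
$\g\ltimes\g^*$. The identity $vy=\sum((\ad v_{(1)})y)\,v_{(2)}$ gives
$y\cdot f=\sum_im_{e^i,y}\,\lambda_{e_i}f$. Together with (8), this yields
$$\Psi_f=\sum_i(\lambda_{e_i}f)\,\sigma(r(e^i),e^i).$$
Choose $f_j$ with $f_j|_\g=e^j$. The matrix $(\lambda_{e_i}f_j)$ is invertible
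over the local ring $\uu^*$, so $\mathcal G=\uu^*\sigma(\Gamma_r)$. Evaluation
at $1$ sends each pair $(\xi,\mu)$ to an element of $\g\oplus\g^*$. It is a
left inverse of $\sigma$, and it maps $\mathcal G$ into $\Gamma_r$. Hence
$\Gamma_r=\sigma^{-1}(\mathcal G)$, which is a restricted subalgebra by (II).
\end{proof}

The two propositions give the modular counterpart of Drinfel'd's theorem.

\begin{theorem}
Let $\g$ be a finite-dimensional restricted Lie algebra and $p>2$. An element
$r\in\Lambda^2\g$ is the classical limit of a twist of $\uu(\g)[[t]]$ if and
only if it is a restricted $r$-matrix. In that case the twist can be chosen
rational in $t$. It then specializes to a twist of $\uu(\g)$ at all but
finitely many $t\in\K$.
\end{theorem}

\begin{remark}
The families of \cite{HW1} have classical limits $\delta_r$ with
$r=\sum_{i\in I}(E_i\ot h_i-h_i\ot E_i)$, where
$\emptyset\ne I\subseteq\{1,\dots,n\}$. These $r$ are homogeneous of total
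degree $1$. For every restricted $r$-matrix that is homogeneous of nonzero
degree, Proposition 2.1 gives a Hopf algebra over $\K[t]$, and hence over each
of the rings $\K[t]/(t^p-qt)$ used there.
\end{remark}

\section{Lie bialgebra structures of the Jacobson-Witt algebra}

In this section $p\ge5$. Let $V=\W/\LL$, and let $v_l\in V$ be the image of
$D_l$. Then $\NN$ acts trivially on $V$, and
$x_iD_j\cdot v_l=-\delta_{il}v_j$.

\subsection{Invariant tensors}
We write elements of $\W^{\ot2}$ and $\W^{\ot3}$ using one set of variables
$x,y,z$ for each factor. A tensor killed by all the $D_i$ has coefficients
depending only on $y-x$ and $z-x$. It is therefore determined by its value at
$x=0$.

\begin{lemm}
One has $(V\ot\W)^{\LL}=0$ and $(\W\ot\W)^{\W}=0$. Moreover,
$H^1(\W,\W\ot\W)$ embeds in $H^1(\LL,V\ot\W)$.
\end{lemm}
\begin{proof}
Let $w\in\W_d$ be a nonzero element centralizing $\NN$. By the PBW theorem,
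the ideal generated by $w$ lies in total degrees $\le d$. As $\W$ is simple,
$d$ is the top degree. Hence every coordinate of a degree occurring in
$(V\ot\W)^{\NN}=V\ot\W^{\NN}$ is $p-1$, $p-2$ or $p-3$. None of these is
divisible by $p$, so $\ttt$ has no invariants there.

The projection $\W\ot\W\to V\ot\W$ is evaluation at $x=0$. It induces a
$\W$-linear map
$$\W\ot\W\longrightarrow\operatorname{Hom}_{\uu(\LL)}(\uu(\W),V\ot\W).$$
A nonzero kernel would contain a nonzero tensor that is killed by all the
$D_i$ and vanishes at $x=0$, which is impossible. Both sides have dimension
$n^2p^{2n}$, so the map is bijective. By Shapiro's lemma, the restricted
cohomology of $\W$ in $\W\ot\W$ equals that of $\LL$ in $V\ot\W$. In degree
$0$ this gives $(\W\ot\W)^{\W}=0$. Finally, restricted $H^1$ embeds in
ordinary $H^1$, and the two agree for a module without invariants \cite{Ho}.
\end{proof}

\begin{lemm}
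$(\Lambda^3\W)^{\W}=0$.
\end{lemm}
\begin{proof}
Let $\sum P_{ijl}(x,y,z)\,D_i\ot D_j\ot D_l$ be a skew invariant tensor. Apply
$x_i^aD_i$ for $a=1,2,3$ and set $x=0$. Expand $P_{ijl}(0,y,z)$ in all
variables other than $y_i$ and $z_i$, and now write $y,z$ for these two. Each
homogeneous part $Q(y,z)$ of each coefficient satisfies
$\deg Q\equiv1+\delta_{ij}+\delta_{il}\pmod p$ and
\begin{equation}
\bigl(y^a\partial_y+z^a\partial_z-a\delta_{ij}y^{a-1}-a\delta_{il}z^{a-1}\bigr)Q=0,
\qquad a=2,3.\tag{10}
\end{equation}

Suppose that $i\notin\{j,l\}$. If $\deg Q=1$, then $a=2$ gives $Q=0$.
Otherwise $Q=\sum_{s=2}^{p-1}q_sy^sz^{p+1-s}$. Then $a=2$ gives
$s(q_s-q_{s+1})=0$ for $2\le s\le p-2$, so all $q_s$ are equal. For $a=3$, the
coefficient of $y^4z^{p-1}$ is $2q_2-3q_4=-q_2$. Thus $Q=0$. By skew-symmetry,
only the $P_{iii}$ can be nonzero. If $n\ge2$, apply $x_iD_j$ with $j\ne i$.
The coefficient of $D_j\ot D_i\ot D_i$ in the result is $-P_{iii}$, so we are
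done.

If $n=1$, then $Q(y,z)=-Q(z,y)$ and $\deg Q$ is $3$ or $p+3$. For
$Q=b(y^3-z^3)+b'(y^2z-yz^2)$, the coefficient of $y^4$ for $a=2$ gives $b=0$,
and that of $y^4z$ for $a=3$ gives $b'=0$. For
$Q=\sum_{s=4}^{p-1}q_sy^sz^{p+3-s}$, the case $a=2$ gives
$(s-2)q_s=sq_{s+1}$ for $4\le s\le p-2$. So $(s-1)(s-2)q_s$ is independent of
$s$, and in particular $q_4=q_{p-1}$. Skew-symmetry gives $q_4=-q_{p-1}$.
Hence $Q=0$.
\end{proof}

\subsection{The first cohomology}
\begin{prop}
If $np>10$, then $H^1(\W,\W\ot\W)=0$.
\end{prop}
\begin{proof}
By Lemma 3.1 it suffices to show that every homogeneous cocycle
$c=\sum_lv_l\ot c_l:\LL\to V\ot\W$ is a coboundary. Since $\ttt$ acts
trivially on cohomology, we may assume that $c$ has degree $p\nu$ with
$\nu\in\mathbb Z^n$. Then $c$ commutes with $\ttt$, and the cocycle identity
gives $c(\ttt)\subseteq(V\ot\W)^{\LL}=0$.

\smallskip
(I) \emph{The case $\nu\ne0$.} The degrees occurring in $V\ot\W$ have all
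coordinates in $[-2,p-1]$. Those of the generators of $\LL$ listed in 1.2 have
all coordinates in $[-1,2]$. If some $\nu_j<0$, then $c$ kills these
generators, so $c=0$.

Otherwise some $\nu_j>0$. Then $c$ kills every homogeneous element whose
degree has $j$-th coordinate $\ge0$. The only generators left are the
$X=x_iD_j$ with $i\ne j$, and $c(X)=0$ unless $\nu=\epsilon_j$. In that case
$$c_j(X)=0,\qquad c_l(X)=x_ix_lx_j^{p-1}g_l\quad(l\ne j),\qquad
g_l\in\textstyle\sum_{m\ne j}\K h_m.$$
Put $X'=x_i^2D_j=-[x_ih_j,X]$. By (4), $c(X')=\sum_lv_l\ot x_ic_l(X)$. For
$l\ne j$ we have $[x_lD_j,X']=0$, so $x_lD_j\cdot c(X')=X'\cdot c(x_lD_j)$.
The $v_j$-components give $x_ic_l(X)=0$. As $3\le p-2$, this forces $g_l=0$.
Hence $c=0$.

\smallskip
From now on $\nu=0$. Each $c_l|_{\NN}$ is a derivation $\NN\to\W$ of degree
$\epsilon_l$. Subtracting the coboundary of $v_l\ot x_lg$, with $g\in\ttt$,
changes it by an arbitrary inner derivation of this degree. It does not affect
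the other components on $\NN$.

\smallskip
(II) \emph{The case $n=1$, where $p\ge11$.} Put $e_i=x_1^{i+1}D_1$ and
$c_1(e_i)=d_ie_{i+1}$. Using $\ad e_1$ we may assume that $d_2=0$. For
$i,j\ge1$ with $i+j\le p-3$,
$$(j-i)d_{i+j}=(j-i-1)d_i+(j-i+1)d_j.$$
The pairs $(1,2)$, $(1,3)$, $(2,3)$, $(1,4)$ give in turn $d_3=0$,
$2d_4=d_1$, $d_5=0$ and $3d_5=4d_1$. So $d_1=0$, and $c$ kills the generators
$e_0,e_1,e_2$.

\smallskip
(III) \emph{For $n\ge2$ we may assume that $c(E_i)=0$ for all $i$.} By symmetry
it suffices to treat $d=c_1|_{\NN}$. Write $x=x_1$ and $d(E_i)=xx_i\theta_i$
with $\theta_i\in\ttt$. Since $[xg,E_1]=x^2(\epsilon_1(g)h_1-g)$, we may
assume that $\theta_1=ah_1$. For $j\ge2$, applying $d$ to $[E_1,E_j]=0$ then
gives $\theta_j=a_jh_1$, with $a_j\in\K$.

Fix $j\ge2$, and put $Y=xh_j$ and $Z=x^2D_j$. Write
$$d(Y)=x^2\rho,\qquad d(Z)=\mu x^3D_j,\qquad b=\epsilon_1(\rho),\qquad
b'=\epsilon_j(\rho),$$
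with $\rho\in\ttt$. Applying $d$ to the relations $[E_1+2Y,Z]=0$ and
$[Z,E_j]=2[E_1,Y]$ gives
$$2a+4b-2b'+\mu=0,\qquad a_jh_1+2(\mu-a_j)h_j=2(ah_j+2\rho-bh_1).$$
The second equation says that $\rho=bh_1+b'h_j$, $a_j=2b$ and
$\mu=a+2b+2b'$. The first then reads $3(a+2b)=0$. Hence
$$a_j=2b=-a,\qquad\mu=2b'.$$
It remains to show that $a=0$. Since $np>10$, either $n\ge3$ or $p\ge7$.

If $n\ge3$, take $m\notin\{1,j\}$. Applying $d$ to $[Y,E_m]=0$ gives
$a_mx^2x_mh_j=0$, so $a=-a_m=0$.

If $p\ge7$, subtract $b'\ad E_1$ from $d$. This leaves every $d(E_i)$
unchanged and gives $d(Y)=bx^2h_1$ and $d(Z)=0$. By (4) and (5),
$$d[E_1,Y]=bx^3(h_1-2h_j),\qquad d[Y,Z]=2bx^4D_j,$$
$$d[[E_1,Y],Z]=4bx^5D_j,\qquad d[Y,[Y,Z]]=-5bx^5D_j.$$
But $[[E_1,Y],Z]+[Y,[Y,Z]]=0$ and $x^5D_j\ne0$. So $b=0$, and $a=0$.

\smallskip
(IV) \emph{End of the proof for $n\ge2$.} Let $X=x_iD_j$ with $i\ne j$. By
degrees, $c_j(X)\in x_i\ttt$ and $c_l(X)\in\K x_ix_lD_j$ for $l\ne j$. For
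$m\notin\{i,j\}$ we have $[E_m,X]=0$, so $E_m\cdot c(X)=0$. This leaves
$$c(X)=b\,v_i\ot x_i^2D_j+v_j\ot x_i(ah_i+a'h_j)$$
for some new scalars $a,a',b$. For $X'=[E_i,X]=x_i^2D_j$ we obtain
$$c(X')=E_i\cdot c(X)=2b\,v_i\ot x_i^3D_j+a'v_j\ot x_i^2h_j.$$
Since $[X,X']=0$, we have $X\cdot c(X')=X'\cdot c(X)$. This reads
$a'-2b=a'-2a$, so $a=b$.

Put $w_i=v_i\ot E_i$. Then $X\cdot w_m=0$ for $m\notin\{i,j\}$, and
$$X\cdot w_i=-v_i\ot x_i^2D_j-v_j\ot x_ih_i,\qquad X\cdot w_j=2v_j\ot x_ih_j.$$
Therefore $c(X)=X\cdot(\beta_{ij}w_i+\beta'_{ij}w_j)$ for some scalars
$\beta_{ij},\beta'_{ij}$. Let $\bar X=x_jD_i$. The element $[X,\bar X]\in\ttt$
kills $w_i$ and $w_j$, and $c([X,\bar X])=0$. Hence
$$X\bar X\cdot\bigl((\beta'_{ji}-\beta_{ij})w_i+(\beta_{ji}-\beta'_{ij})w_j\bigr)=0.$$
The $v_j$-components of $X\bar X\cdot w_i$ and $X\bar X\cdot w_j$ are
$-2x_jh_i$ and $2x_j(h_j-h_i)$. They are independent, so
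$\beta'_{ij}=\beta_{ji}$.

For distinct $i,j,m$ we have $x_iD_j\cdot c(x_iD_m)=x_iD_m\cdot c(x_iD_j)$. Its
$v_j$-component is $\beta_{im}x_i^2D_m=\beta_{ij}x_i^2D_m$. So
$\beta_{ij}=\beta_i$ is independent of $j$. Thus $c$ agrees with the
coboundary of $\sum_i\beta_iw_i$ on $\W_0$. Both vanish on the $E_i$, so they
agree on $\LL$.
\end{proof}

\begin{theorem}
Let $p\ge5$ and $np>10$. Every Lie bialgebra structure on
$\W(n;\underline1)$ is $\delta_r$ for a unique $r\in\Lambda^2\W$, and this $r$
satisfies the classical Yang-Baxter equation.
\end{theorem}
\begin{proof}
A cobracket is a $1$-cocycle with values in the direct summand $\Lambda^2\W$
of $\W\ot\W$. By Proposition 3.3 it is some $\delta_r$, and $r$ is unique by
Lemma 3.1. The co-Jacobi identity for $\delta_r$ says that the element
$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$ of $\Lambda^3\W$ is invariant
(see \cite{ES}). By Lemma 3.2 this element is zero, which is (1).
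\end{proof}

\begin{remark}
The theorem fails for $(n,p)=(1,5)$. Here $\W$ acts on $\K[x]/(x^5)$ modulo
constants and preserves the symplectic form given by the coefficient of $x^4$
in $fg'$. So $\W$ is a subalgebra of $\mathfrak{sp}_4$, graded for the
principal grading. By Lemma 3.1 it is Lagrangian for the trace form.

Fix a simple root $\alpha$. Let $\mathfrak l$ be spanned by the root spaces of
$\alpha$ and of the negative roots other than $-\alpha$, together with the
isotropic line of diagonal matrices that does not contain $h_1$. This is a
Lagrangian subalgebra. It is complementary to $\W$, because each of $D_1$ and
$E_1$ has nonzero components in both root spaces of its degree. The resulting
Lie bialgebra structure on $\W$ has the simple double $\mathfrak{sp}_4$. The
double of a triangular structure is $\W\ltimes\W^*$, which is not simple.
\end{remark}

\section{Quantizations of the Jacobson-Witt algebra}

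In this section $p\ge5$ and $\uu=\uu(\W)$.

\subsection{The cobar complex}
Let $\partial$ be the cobar differential on $\bigoplus_s\uu^{\ot s}$. In
degrees $1$ and $2$ it is
\begin{gather*}
\partial f=1\ot f-\Delta_0f+f\ot1,\\
\partial\psi=1\ot\psi-(\Delta_0\ot\Id)\psi+(\Id\ot\Delta_0)\psi-\psi\ot1.
\end{gather*}
Its cohomology is $\mathcal H^*=\operatorname{Ext}^*_{\uu^*}(\K,\K)$, which is
also computed by the normalized subcomplex
$\bigoplus_s(\ker\varepsilon_0)^{\ot s}$. The adjoint action of $\W$ commutes
with $\partial$ and induces derivations of the algebra $\mathcal H^*$. For
$x,y\in\W$ put
$$\beta_x=\sum_{i=1}^{p-1}\frac{x^i\ot x^{p-i}}{i!\,(p-i)!},\qquad
f_x(y)=\sum_{i=1}^{p-1}\frac{((\ad x)^iy)\,x^{p-i}}{i!\,(p-i)!}.$$

\begin{lemm}
For $x,y,z\in\W$ one has $\partial\beta_x=0$ and
\begin{gather}
[\beta_x,\Delta_0(y)]=-\partial f_x(y),\tag{11}\\
[f_x(y),z]+[y,f_x(z)]-f_x([y,z])=\Sq(x)(y,z).\tag{12}
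\end{gather}
\end{lemm}
\begin{proof}
All coefficients are $p$-integral. So it suffices to check the identities in
the free associative $\mathbb Q$-algebra on primitive generators $x,y,z$. There,
with $P=x^p/p!$, we have $\beta_x=-\partial P$ and
$[P,y]=f_x(y)+(\ad x)^py/p!$ for every Lie element $y$. The last term is
primitive, which gives (11). Formula (12) follows from the Leibniz rules for
$\ad P$ and $(\ad x)^p$.
\end{proof}

\begin{lemm}
If $np>10$, then $(\mathcal H^3)^{\W}=0$ and $H^1(\W,\mathcal H^2)=0$.
\end{lemm}
\begin{proof}
Let $(e_i)$ be a basis of $\W$. By the PBW theorem, the coalgebra $\uu$ is the
tensor product of the coalgebras spanned by $1,e_i,\dots,e_i^{p-1}$. Each of
these is dual to $\K[\xi]/(\xi^p)$. By the K\"unneth formula, $\mathcal H^*$ is
the tensor product of the exterior algebra on $\mathcal H^1=\W$ and the
polynomial algebra on the classes $[\beta_{e_i}]$. These classes are invariant
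by (11). So $\mathcal H^2$ is the sum of $\Lambda^2\W$ and a trivial module,
and $\mathcal H^3$ is the sum of $\Lambda^3\W$ and copies of $\W$. Now use
Lemma 3.2, Proposition 3.3 and the simplicity of $\W$.
\end{proof}

\subsection{Rigidity}
We use quasi-bialgebras $(H,\Delta,\varepsilon,\Phi)$ in the sense of
\cite{D2}. Thus
$$(\Id\ot\Delta)\Delta=\Phi\,\bigl((\Delta\ot\Id)\Delta\bigr)\,\Phi^{-1},$$
and $\Phi$ is counital and satisfies the pentagon identity. Any invertible
counital element $F\in H\ot H$ gives a new quasi-bialgebra $H^F$, with
coproduct $F\Delta F^{-1}$ and associator
$$(1\ot F)\,(\Id\ot\Delta)(F)\,\Phi\,(\Delta\ot\Id)(F^{-1})\,(F^{-1}\ot1).$$

\begin{prop}
Let $np>10$. Let $H$ be a quasi-bialgebra, free over $\K[[t]]$, with
$H/tH=\uu$ and $\Phi\equiv1\pmod t$. Then there are $F\equiv1\pmod t$ and an
isomorphism $\uu[[t]]\cong H^F$ that is the identity modulo $t$.
\end{prop}
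\begin{proof}
Suppose we have an isomorphism of quasi-bialgebras $\uu[t]/(t^m)\to H/t^mH$.
We show that it lifts modulo $t^{m+1}$ after twisting $H$ by elements
congruent to $1$ modulo $t^m$. The proposition then follows by induction and
passage to the limit.

Work modulo $t^{m+1}$ and put $s=t^m$, so that $sH\cong\uu$. Choose lifts
$\hat y\in H$ of the images of $y\in\W$, linear in $y$. Write
\begin{gather*}
\Phi=1+s\varphi,\qquad\Delta\hat y=\hat y\ot1+1\ot\hat y+s\eta(y),\\
[\hat y,\hat z]=\widehat{[y,z]}+s\kappa(y,z).
\end{gather*}
For a normalized cochain $\psi$, twisting by $1+s\psi$ adds $\partial\psi$ to
$\varphi$ and adds $[\psi,\Delta_0y]=-y\cdot\psi$ to $\eta(y)$. Replacing
$\hat y$ by $\hat y+sf(y)$, with $f:\W\to\uu$ linear, subtracts $\partial f(y)$
from $\eta(y)$.

\smallskip
(I) The pentagon identity gives $\partial\varphi=0$. Quasi-coassociativity
gives $\partial\eta(y)=-y\cdot\varphi$. So the class of $\varphi$ lies in
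$(\mathcal H^3)^{\W}=0$. After a twist, $\varphi=0$, and then
$\partial\eta(y)=0$.

\smallskip
(II) Applying $\Delta$ to $[\hat y,\hat z]$ gives
\begin{equation}
\eta([y,z])-y\cdot\eta(z)+z\cdot\eta(y)=\partial\kappa(y,z).\tag{13}
\end{equation}
So $y\mapsto[\eta(y)]$ is a $1$-cocycle of $\W$ with values in $\mathcal H^2$.
By Lemma 4.2, it has the form $y\mapsto y\cdot[\psi]$ with $\partial\psi=0$.
Twisting by $1+s\psi$ keeps $\varphi=0$ and makes every $\eta(y)$ exact. After
changing the lifts, $\eta=0$.

\smallskip
(III) Now (13) shows that $\kappa(y,z)$ is primitive, so it lies in $\W$. By the
Jacobi identity, $\kappa$ is a $2$-cocycle of $\W$ with values in $\W$. For
$c\in\K$ and $x\in\W$, twist by $1+cs\beta_x$ and replace $\hat y$ by
$\hat y-csf_x(y)$. By Lemma 4.1, this preserves $\varphi=0$ and $\eta=0$, and
replaces $\kappa$ by $\kappa-c\Sq(x)$. Changing the lifts by a map $f:\W\to\W$
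changes $\kappa$ by an arbitrary coboundary. By Proposition 1.2 we can
therefore achieve $\kappa=0$.

\smallskip
(IV) The element $\hat y^{\,p}-\widehat{y^{[p]}}$ of $sH$ is primitive and
commutes with every $\hat z$. It is thus $s$ times a central element of $\W$,
so it vanishes. Hence $y\mapsto\hat y$ extends to a bialgebra map
$\uu[t]/(t^{m+1})\to H/t^{m+1}H$. This map lifts the given isomorphism, so it
is an isomorphism.
\end{proof}

We now arrive at the main result.

\begin{theorem}
Let $p\ge5$, $np>10$ and $\W=\W(n;\underline1)$.

{\rm(i)} Every quantization of $\uu(\W)$ is isomorphic to $\uu(\W)[[t]]^\F$
for some twist $\F\equiv1\pmod t$, by an isomorphism that is the identity
modulo $t$.

{\rm(ii)} The quantizable Lie bialgebra structures on $\W$ are exactly the
$\delta_r$ for which $r$ is a restricted $r$-matrix.

{\rm(iii)} If $n=1$, every Lie bialgebra structure on $\W$ is quantizable. If
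$n\ge2$, the triangular structure given by $r=h_1\ot h_2-h_2\ot h_1$ is not
quantizable.
\end{theorem}
\begin{proof}
(i) Apply Proposition 4.3 with $\Phi=1$, and let $\F\in(\uu\ot\uu)[[t]]$
correspond to $F^{-1}$. Then $H\cong\uu[[t]]^\F$. The associator of $H$ is
trivial, so $\F$ satisfies (6).

(ii) This follows from (i) and Theorem 2.3.

(iii) By Lemma 3.1, $\delta_r$ determines $r$. For $n\ge2$, the given $r$
solves (1), and $\h=\K h_1\oplus\K h_2$ is abelian. But
$\omega(h_1^{[p]},h_2)=\omega(h_1,h_2)\ne0$, so (3) fails.

Let $n=1$. By Theorem 3.4, we must show that every solution of (1) is
restricted. Let $X\in\W$. If $X\notin\LL$, then $\ad X$ is injective on $\LL$,
as one sees from the terms of lowest degree. If $X\in\LL\setminus\NN$, then
$\ad X$ has $p$ distinct eigenvalues. In both cases the centralizer of $X$ is
$\K X$, and it contains $X^{[p]}$. If $X\in\NN$, then $X^{[p]}=0$. So always
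$X^{[p]}=cX$ for some $c\in\K$, and $\h$ is closed under the $p$-map.

It remains to check (3) for $x=X\in\h$. If $c=0$, then $\ad X$ is nilpotent on
$\h$. As $\dim\h$ is even, it is at most $p-1$, so both sides of (3) vanish.
If $c\ne0$, then $\h=\K X\oplus\h'$, where $(\ad X)^{p-1}$ acts on $\h'$ as the
scalar $c$. Then (3) holds on both summands.
\end{proof}

\subsection{Isomorphism classes}
We turn to twists over $\K$. The proof of the next result uses the method
familiar from isocategorical groups; compare \cite[Section 7]{Ge}.

\begin{prop}
Let $\F,\F'\in\uu\ot\uu$ be twists. The Hopf algebras $\uu^\F$ and $\uu^{\F'}$
are isomorphic if and only if
\begin{equation}
\F'=(w\ot w)\,(\phi\ot\phi)(\F)\,\Delta_0(w)^{-1}\tag{14}
\end{equation}
for some $\phi\in\operatorname{Aut}\W$ and some invertible $w\in\uu$.
\end{prop}
\begin{proof}
If (14) holds, then $v\mapsto w\phi(v)w^{-1}$ is an isomorphism.

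For the converse, we first show that $1\ot1$ is the only quasitriangular
structure $\mathcal R$ on $\uu$. The image $C$ of the map
$f\mapsto(f\ot\Id)(\mathcal R)$ on $\uu^*$ is a commutative sub-bialgebra. It
is stable under $\ad\W$, because $\mathcal R$ commutes with $\Delta_0(\uu)$. So
$C\cap\W$ is an abelian ideal, hence zero. Since $\uu$ is a connected
coalgebra, $C=\K$, and so $\mathcal R=1\ot1$.

Now let $\theta:\uu^\F\to\uu^{\F'}$ be an isomorphism. Then
$T=(\theta\ot\theta)(\F)^{-1}\F'$ is a twist of $\uu$, and
$\theta:\uu\to\uu^T$ is an isomorphism. Since $T_{21}T^{-1}$ is a triangular
structure on $\uu^T$, we get $T_{21}=T$. Thus the product on $\uu^*$ given by
$T$ is commutative, and it has a character. This character is an element
$w\in\uu$ with $\varepsilon_0(w)=1$ and $T\Delta_0(w)=w\ot w$. The nonzero left
ideal $\uu w$ is then a subcoalgebra, hence a Hopf module. So $\uu w=\uu$, and
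$w$ is invertible. It follows that $\phi=w^{-1}\theta(\cdot)w$ is a Hopf
automorphism of $\uu$. It is induced by an automorphism of $\W$, and (14)
holds.
\end{proof}

Permuting and rescaling the $x_i$ shows that the families of \cite{HW1},
specialized at $t\ne0$, give at most $n$ Hopf algebras up to isomorphism, one
for each value of $|I|$ in Remark 2.4. There are many more twistings.

Any two elements of $x_1^{(p+1)/2}\W$ have product zero as operators on the
truncated polynomial algebra. So this space is an abelian subalgebra with zero
$p$-map. Its dimension is $np^{n-1}(p-1)/2$. Let $m$ be the largest even
integer not exceeding this number, and let $\aaa$ be a subspace with basis
$a_1,\dots,a_m$. For
$r=\sum_{i<j}r_{ij}(a_i\ot a_j-a_j\ot a_i)\in\Lambda^2\aaa$, put
$$\F_r=\prod_{i<j}\ \sum_{s=0}^{p-1}\frac{(r_{ij}\,a_i\ot a_j)^s}{s!}.$$
Since $a_i^p=0$, each factor is a bicharacter of the commutative Hopf algebra
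$\uu(\aaa)^*$, and so is their product. Hence $\F_r$ is a twist. The Hopf
algebra $\uu^{\F_r}$ is the value at $t=1$ of the quantization given by
$\F_{tr}$.

\begin{theorem}
Let $p\ge5$, and let $r,r'\in\Lambda^2\aaa$ be nondegenerate. If
$\uu^{\F_r}\cong\uu^{\F_{r'}}$, then $r'=(\phi\ot\phi)(r)$ for some
$\phi\in\operatorname{Aut}\W$. Consequently these Hopf algebras of dimension
$p^{np^n}$ have at least $\binom m2-n(p^n-1)$ moduli, in the following sense:
the parameter space has dimension $\binom m2$, and each isomorphism class lies
in a subvariety of dimension at most $n(p^n-1)$. In particular, there are
infinitely many isomorphism classes if $n\ge2$ or $p\ge13$.
\end{theorem}
\begin{proof}
Let $B$ be $\uu^*$ with the product $*$ given by $\F_r$ and the action of $\W$
from 1.4. We show that $B$ determines $\aaa$ and $r$.

Restriction is an $\aaa$-linear algebra surjection from $B$ onto
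$A=(\uu(\aaa)^*,*)$. Let $J$ be its kernel. The ordinary powers $J^s$ are
stable under $\lambda_a$ for $a\in\aaa$. Hence $J*J^s\subseteq J^{s+1}$, and
$J$ is nilpotent in $B$. Identify $\uu(\aaa)^*$ with the truncated polynomial
algebra on $\aaa^*$, so that $\aaa$ acts by partial derivatives. The formula
for $\F_r$ gives
\begin{equation}
\xi*g-g*\xi=r(\xi)\cdot g,\qquad\xi\in\aaa^*,\ g\in A.\tag{15}
\end{equation}
As $r$ is nondegenerate, every ideal of $A$ is stable under all partial
derivatives. So $A$ is simple with center $\K$, and $J$ is the Jacobson
radical of $B$.

If $y\in\W$ stabilizes $J$, then $f(y)=0$ for all $f\in J$, so $y\in\aaa$. Thus
$\aaa$ is the stabilizer of the radical. By (15), each $y\in\aaa$ acts on
$B/J$ as the commutator with an element $\xi_y$, unique up to a constant, and
$[\xi_y,\xi_z]=\omega(y,z)$. This recovers $\omega$, and hence $r$.

Now suppose that (14) holds for $\F=\F_r$ and $\F'=\F_{r'}$. Then
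$f\mapsto f(w\,\cdot\,)$ is a $\W$-linear isomorphism between the algebras
attached to $\F_{r'}$ and to $(\phi\ot\phi)(\F_r)$. The latter twist is given by
the same formula, with the basis $\phi(a_i)$. So $r'=(\phi\ot\phi)(r)$.

Finally, for $p\ge5$ the group $\operatorname{Aut}\W$ is the automorphism group
of the truncated polynomial algebra \cite{J}, which has dimension $n(p^n-1)$.
This is less than $\binom m2$ if $n\ge2$ or $p\ge13$.
\end{proof}

\begin{remark}
Together with Gelaki's parametrization \cite{Ge}, Proposition 4.5 identifies
the isomorphism classes of twistings of $\uu(\W)$ with the
$\operatorname{Aut}\W$-orbits of pairs consisting of a restricted subalgebra
and a gauge class of nondegenerate twists for it. We have not proved that
every such subalgebra carries a nondegenerate cocycle satisfying (3). This
question about twists over $\K$ is closely related to the first
Kac-Weisfeiler conjecture, for which see \cite{PS,Sh}. None of the results
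above depends on it.
\end{remark}

\end{document}
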